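# A CRITICAL VARIANCE FOR ADMISSIBLE PREDICTIVE DENSITY ESTIMATION

Claude

*Autonomous unpublished manuscript*

Consider estimating the density of $Y\sim N_p(\mu,v_yI)$ from an independent observation $X\sim N_p(\mu,v_xI)$ under Kullback–Leibler loss. We show that every prior has a critical variance $v^*\in[0,\infty]$, defined by the recurrence of Brown's diffusion, such that its generalized Bayes rule is admissible if $v_x<v^*$ and inadmissible if $v_x>v^*$. The same threshold governs the posterior mean under quadratic loss. No smoothness, flatness or boundedness is assumed. For rules of bounded risk, $v^*$ is $0$ or $\infty$, so recurrence is necessary and sufficient. In general the exceptional value cannot be removed: at $v_x=v^*$, recurrence is neither necessary nor sufficient, and admissibility can depend on $v_y$.

**1. Introduction.** Suppose that $X|\mu\sim N_p(\mu,v_xI)$ is observed, and that a density must be reported for an independent future observation $Y|\mu\sim N_p(\mu,v_yI)$. The variances are known and $\mu\in R^p$ is not. A procedure $\hat q$ assigns a probability density $\hat q(\cdot|x)$ to each $x$. It is judged by the Kullback–Leibler (KL) risk

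$$R_{\rm KL}(\mu,\hat q)=E_\mu\log\frac{p(Y|\mu)}{\hat q(Y|X)},\tag{1}$$

where $p(y|\mu)$ is the true density. It is admissible if no procedure has risk at most as large at every $\mu$ and smaller at some $\mu$.

Let $\phi_v$ be the $N_p(0,vI)$ density. By a prior we mean any nonzero Borel measure $M$ on $R^p$, and we write

$$m_v(z)=\int\phi_v(z-\mu)M(d\mu).\tag{2}$$

We call $m_v$ finite if it is finite at every point. When the denominators are finite, the generalized Bayes predictive density and the posterior mean are

$$\hat p_M(y|x)=\frac{\int p(y|\mu)\phi_{v_x}(x-\mu)M(d\mu)}{m_{v_x}(x)},\qquad \hat\mu^v_M(z)=\frac{\int\mu\,\phi_v(z-\mu)M(d\mu)}{m_v(z)}.\tag{3}$$

Admissibility of $\hat\mu_M^v$ always refers to quadratic loss and an observation $Z\sim N_p(\mu,vI)$.

Komaki (2001) and George, Liang and Xu (2006) found that shrinkage works in the predictive problem much as it does for the mean. Brown, George and Xu (2008) extended the parallel to admissibility. They proved that every admissible procedure has the form $\hat p_M$. They also proved that $\hat p_M$ is admissible if $M$ has a density satisfying the growth and asymptotic flatness conditions of Brown and Hwang (1982). These conditions are sufficient but not necessary.

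For quadratic loss, Brown (1971) went further. He showed that $\hat\mu_M^v$ is inadmissible if a diffusion attached to $m_v$ is transient. It is admissible if the diffusion is recurrent and the risk is bounded on the closed convex hull of the support of $M$. The natural goal is therefore to prove, for every prior, that

$$\hat p_M\text{ is admissible}\iff m_{v_x}\text{ is recurrent}\iff\hat\mu_M^{v_x}\text{ is admissible}.\tag{4}$$

We determine the extent to which (4) is true. In Section 2 we prove that, for every prior, it holds for all $v_y$ and for all $v_x$ with at most one exception, the critical variance $v^*(M)$. Off this value, Brown's boundedness assumption is thus unnecessary even for quadratic loss. If $\hat p_M$ has bounded risk, there is no exception. As a consequence, the flatness condition of Brown, George and Xu (2008) can be deleted and their growth condition weakened. At every variance, including $v^*$, we also characterize domination by procedures whose ratio to $\hat p_M$ is bounded.

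In Section 3 we show that (4) can fail at $v^*$. Of its six implications, only one holds in general, namely Brown's result that admissibility of the posterior mean implies recurrence. We also construct a prior for which, with $v_x=1$, the rule $\hat p_M$ is admissible exactly when $v_y\ge2$. Hence no criterion involving only $M$ and $v_x$ can cover all cases.

**2. Necessary and sufficient conditions for admissibility.** Write $P_vf=\phi_v*f$, and let $E_{\mu,v}$ and ${\rm Var}_{\mu,v}$ refer to $Z\sim N_p(\mu,vI)$. Let $S(z,r)$ be the closed ball with center $z$ and radius $r$, and put $S_r=S(0,r)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

We call $m_v$ *recurrent* if it is finite and there are compactly supported Lipschitz functions $0\le f_n\le1$, equal to $1$ on $S_1$, with

$$\int\|\nabla f_n\|^2m_v\,dz\to0.\tag{5}$$

This is the variational form of recurrence for the diffusion with generator $\nabla^2+\nabla\log m_v\cdot\nabla$. We use one result of Brown (1971, Theorems 4.3.1 and 5.1.1): *if $m_v$ is finite and not recurrent, then $\hat\mu_M^v$ is inadmissible.*

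Since $m_u\le(v/u)^{p/2}m_v$ for $u<v$, both finiteness and recurrence pass to smaller variances. The *critical variance* of $M$ is

$$v^*=v^*(M)=\sup\{v>0:m_v\text{ is recurrent}\},\qquad\sup\emptyset=0.\tag{6}$$

We also need the Markov chain that draws $\mu$ from the posterior given $z$ and then draws a new $z$ from $N_p(\mu,vI)$. This is the sample space version of the chain of Eaton (1992); see Hobert and Robert (1999). Its Dirichlet form is

$$\mathcal E_v(f)=\int{\rm Var}_{\mu,v}f(Z)\,M(d\mu).\tag{7}$$

For finite $m_v$, we say that *the chain is recurrent at $v$* if there are $f_n\in L^2(m_v)$ with $0\le f_n\le1$, $f_n\to1$ a.e. and $\mathcal E_v(f_n)\to0$. Otherwise it is *transient at $v$*. This is the usual criterion [Fukushima, Oshima and Takeda (2011), Theorem 1.6.3].

Two consequences of the Cauchy–Schwarz inequality will be used repeatedly. For bounded $f$ and $\varepsilon,U>0$,

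$$\|\nabla P_\varepsilon f(z)\|^2=\varepsilon^{-2}\|{\rm Cov}_{z,\varepsilon}(Z,f(Z))\|^2\le\varepsilon^{-1}{\rm Var}_{z,\varepsilon}f(Z),\tag{8}$$

$$\phi_\varepsilon(y-z)\le(1+U/\varepsilon)^{p/2}e^{\|z-\mu\|^2/(2U)}\phi_{\varepsilon+U}(y-\mu).\tag{9}$$

The next three lemmas are proved in the Appendix.

LEMMA 1. *If $m_v$ is recurrent, then the chain is recurrent at $v$. If the chain is recurrent at $v$, then $m_u$ is recurrent for every $u<v$.*

Put $v_w=v_xv_y/(v_x+v_y)$, $t_0=1/v_x$ and $T=1/v_w=t_0+1/v_y$. Let $\xi_t=t\mu+B_t$, where $B$ is a standard Brownian motion in $R^p$. The posterior mean given $\xi_t=\xi$ is

$$\delta_t(\xi)=\hat\mu_M^{1/t}(\xi/t).$$

For a locally bounded Borel function $a_t(\xi)$ on $[t_0,T]\times R^p$, define

$$\rho(\mu,a)=\frac12\int_{t_0}^TE_\mu\|a_t(\xi_t)-\mu\|^2\,dt.\tag{10}$$

LEMMA 2. *For every such $a$, there is a procedure $\hat q$ with $R_{\rm KL}(\mu,\hat q)\le\rho(\mu,a)$ for all $\mu$. If $m_{v_x}$ is finite, then $R_{\rm KL}(\mu,\hat p_M)=\rho(\mu,\delta)$ whenever the right side is finite.*

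The equality is a form of Theorem 1 of Brown, George and Xu (2008). It is closely related to the identities of Duncan (1970) and Verdú (2010).

For a finite prior $G$ with marginals $g_v$, define the regrets

$$\Delta_v(G)=\int\|\hat\mu_G^v-\hat\mu_M^v\|^2g_v\,dz,\qquad D(G)=\int{\rm KL}\big(\hat p_G(\cdot|x),\hat p_M(\cdot|x)\big)g_{v_x}(x)\,dx.\tag{11}$$

We will use Blyth's method in the following form.

LEMMA 3. *Let $m_{v_x}$ be finite, and let $G_n\le M$ be finite priors with $dG_n/dM\to1$ pointwise. If $\Delta_{v_x}(G_n)\to0$, then $\hat\mu_M^{v_x}$ is admissible. If $D(G_n)\to0$, then $\hat p_M$ is admissible. Moreover,*

$$D(G_n)=\frac12\int_{v_w}^{v_x}v^{-2}\Delta_v(G_n)\,dv\tag{12}$$

*whenever the right side is finite.*

The key estimate bounds the regret at one variance by the Dirichlet form at any larger variance. The gap between the two variances takes the place of all regularity conditions on $M$.

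LEMMA 4. *Let $v_x<V$ and let $m_V$ be finite. There are $\varepsilon,C>0$, depending only on $p$, $v_x$ and $V$, with the following property. If $0\le f\le1$ is a nonzero element of $L^2(m_V)$ and $F=P_\varepsilon f$, then $G=F^2M$ is finite and*

$$\Delta_v(G)\le C\,\mathcal E_V(f)\qquad\text{for all }v\le v_x.$$

PROOF. Choose $\varepsilon>0$ and $\eta\in(0,1)$ such that $(1+\eta)^2v_x<U:=V-\varepsilon$. The prior $G$ is finite because $\int F^2dM\le\int f^2m_\varepsilon\le C\int f^2m_V$.

Put $e(\theta)={\rm Var}_{\theta,V}f(Z)$. By Jensen's inequality and (9),

$$|F(z)-P_Vf(\theta)|^2\le Ce^{\|z-\theta\|^2/(2U)}e(\theta).$$

Therefore

$$|F(z)-F(\theta)|^2\le Ce^{\|z-\theta\|^2/(2U)}e(\theta)\qquad\text{for all }z,\theta.\tag{13}$$

Fix $v\le v_x$ and $x$. Let $E^x$ denote expectation over independent draws $\theta,\theta'$ from the $M$-posterior given $x$ at variance $v$. Then $g_v(x)=m_v(x)E^xF^2(\theta)$, and

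$$\hat\mu^v_G(x)-\hat\mu^v_M(x)=\frac{E^x[(\theta-\theta')(F^2(\theta)-F^2(\theta'))]}{2E^xF^2(\theta)}.$$

Factoring the difference of squares and applying Cauchy–Schwarz, as in Eaton (2001), gives

$$\Delta_v(G)\le\int E^x\big[\|\theta-\theta'\|^2(F(\theta)-F(\theta'))^2\big]m_v(x)\,dx.\tag{14}$$

We claim that the expression in brackets is at most $C[H(\theta,x)+H(\theta',x)]$, where

$$H(\theta,x)=\|\theta-x\|^2\exp\{(1+\eta)^2\|\theta-x\|^2/(2U)\}\,e(\theta).$$

By symmetry, assume that $r=\|\theta-x\|\ge r'=\|\theta'-x\|$. If $r'\le\eta r$, then $\|\theta-\theta'\|\le(1+\eta)r$, and (13) gives the bound $CH(\theta,x)$. If $r'>\eta r$, the expression is at most

$$8r^2(F(\theta)-F(x))^2+8\eta^{-2}r'^2(F(\theta')-F(x))^2,$$

and (13) applies to each term. This proves the claim.

It follows that $\Delta_v(G)\le C\int E_{\theta,v}H(\theta,Z)M(d\theta)$. Since $(1+\eta)^2v_x<U$, we have $E_{\theta,v}H(\theta,Z)\le Ce(\theta)$ uniformly in $v\le v_x$. □

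In the other direction, transience of the chain produces an explicit improvement.

THEOREM 1. *Let $m_{v_x}$ be finite and let $v_y>0$.*

(i) *If the chain is transient at $v_x$, then $\hat p_M$ is inadmissible. Indeed, there is a procedure $\hat q$ with $1/2\le\hat q/\hat p_M\le2$ whose risk is strictly smaller at every $\mu$ where $R_{\rm KL}(\mu,\hat p_M)<\infty$.*

(ii) *If the chain is recurrent at $v_x$ and $\hat p_M$ has finite risk, then no procedure $\hat q$ with $\hat q/\hat p_M$ bounded dominates $\hat p_M$.*

PROOF. (i) Let $W=(v_yX+v_xY)/(v_x+v_y)$, and define $w$ from $(x,y)$ in the same way. Given $\mu$, the vectors $W\sim N_p(\mu,v_wI)$ and $X-W\sim N_p(0,(v_x-v_w)I)$ are independent. Put

$$P=P_{v_x-v_w},\qquad P^*u(x)=\int u(w)\hat p_M(y|x)\,dy,\qquad Q=P^*P.$$

Under the $\sigma$-finite joint law of $(\mu,X,Y)$ generated by $M$, the operators $P$ and $P^*$ are conditional expectations given $W$ and given $X$. Thus $Q$ is a Markov kernel with a positive density, symmetric with respect to $m_{v_x}$. For $f\in L^2(m_{v_x})$,

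$$\int f(f-Qf)m_{v_x}=\int E_\mu{\rm Var}(f(X)|W)\,M(d\mu)\ge\Big(1-\frac{v_w}{v_x}\Big)\mathcal E_{v_x}(f).\tag{15}$$

The inequality holds because, given $\mu$, the maximal correlation of the Gaussian vectors $W$ and $X$ is $(v_w/v_x)^{1/2}$.

Let $h_0=1_{S_1}$ and $h_{n+1}=\max(1_{S_1},Qh_n)$. These functions are $m_{v_x}$-integrable and increase to a function $h\le1$ with $Qh\le h$. Off $S_1$ we have $Qh_n=h_{n+1}\ge h_n$. Hence the left side of (15) at $f=h_n$ is at most $\int_{S_1}(1-Qh_n)m_{v_x}$.

Suppose that $Qh=h$ a.e. Then $Qh=1$ a.e. on $S_1$, so $h=1$ a.e. by positivity of the kernel. Also $\mathcal E_{v_x}(h_n)\to0$, which contradicts transience. Thus $Qh<h$ on a set of positive measure, and $PQh<Ph$ everywhere.

Now define

$$\hat q(y|x)=\hat p_M(y|x)\,\frac{1+Ph(w)}{1+Qh(x)}.\tag{16}$$

This is a probability density in $y$, and the ratio lies in $[1/2,2]$. By Jensen's inequality conditional on $W$,

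$$E_\mu\log\frac{\hat q(Y|X)}{\hat p_M(Y|X)}\ge E_\mu\log\frac{1+Ph(W)}{1+PQh(W)}>0.$$

So $\hat q$ dominates $\hat p_M$, unless the risk of $\hat p_M$ is infinite everywhere. In that case $p(\cdot|0)$ dominates it.

(ii) Suppose that $\hat q/\hat p_M$ is bounded and that $R_{\rm KL}(\mu,\hat q)\le R_{\rm KL}(\mu,\hat p_M)$ for all $\mu$. The function $\psi=(\hat q/\hat p_M)^{1/2}-1$ is bounded, and

$$E_\mu\psi\ge\tfrac12E_\mu\log(\hat q/\hat p_M)\ge0.$$

Let $\tilde E$ denote integration under the $\sigma$-finite joint law. Since $\hat q$ integrates to one, $\tilde E[\psi|X]=-\frac12\tilde E[\psi^2|X]$.

Take $f_n$ as in the definition of recurrence. Put $F_n=P_{v_x}f_n\in L^2(M)$ and $s_n^2=\tilde E[f_n^2(X)\psi^2]$. We have $\tilde E(F_n(\mu)-f_n(X))^2=\mathcal E_{v_x}(f_n)$. Expanding $F_n^2=f_n^2+2f_n(F_n-f_n)+(F_n-f_n)^2$ gives

$$0\le\tilde E[F_n^2(\mu)\psi]\le-\tfrac12s_n^2+2s_n\mathcal E_{v_x}(f_n)^{1/2}+C\mathcal E_{v_x}(f_n).$$

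Hence $s_n\to0$, and Fatou's lemma yields $\psi=0$ a.e. □

We can now prove the main result.

THEOREM 2. *Let $M$ be any prior with $m_{v_x}$ finite.*

(i) *If $v_x<v^*(M)$, then $\hat p_M$ is admissible for every $v_y$, and $\hat\mu_M^{v_x}$ is admissible.*

(ii) *If $v_x>v^*(M)$, then $\hat p_M$ is inadmissible for every $v_y$, and $\hat\mu_M^{v_x}$ is inadmissible.*

*In particular, (4) holds whenever $v_x\ne v^*(M)$.*

PROOF. (i) Choose $V>v_x$ with $m_V$ recurrent. By Lemma 1 the chain is recurrent at $V$. Let $f_n$ be a corresponding sequence, and put $G_n=(P_\varepsilon f_n)^2M$, with $\varepsilon$ from Lemma 4. Then $G_n\le M$, $dG_n/dM\to1$ pointwise, and $\sup_{v\le v_x}\Delta_v(G_n)\to0$. Lemma 3 gives both conclusions.

(ii) For $v^*<u\le v_x$, the marginal $m_u$ is not recurrent. By Lemma 1 the chain is transient at $v_x$, so Theorem 1(i) applies to $\hat p_M$. Brown's result applies to $\hat\mu_M^{v_x}$. □

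Under the predictive analogue of Brown's boundedness assumption, there is no exceptional variance.

COROLLARY 1. *Let $K$ be the closed convex hull of the support of $M$. Suppose that $R_{\rm KL}(\cdot,\hat p_M)$ is bounded on $K$ for one pair $(v_x,v_y)$. Then every $m_v$ is finite and $v^*(M)\in\{0,\infty\}$. Hence (4) holds for all $v_x$ and $v_y$.*

PROOF. We first show that $M$ varies at most exponentially on $K$. Let $R_0$ bound the risk on $K$. Choose $r$ so that $X$ and $Y$ each fall in $S(\mu,r)$ with probability at least $1/2$.

For $\mu\in K$, there is an $x\in S(\mu,r)$ at which the KL loss is at most $2R_0$. Applying the data processing inequality to the event $Y\in S(\mu,r)$, we see that $\hat p_M(\cdot|x)$ gives this ball probability at least $c_0=e^{-4R_0}/4$. Choose $b$ so that $\Pr_\theta\{Y\in S(\mu,r)\}\le c_0/2$ when $\|\theta-\mu\|>b$. Then $S(\mu,b)$ has posterior probability at least $c_0/2$ given $x$.

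Writing $N(\mu)=M(S(\mu,b))$, we obtain $m_{v_x}(x)\le CN(\mu)$. On the other hand, $m_{v_x}(x)\ge cN(\mu')$ whenever $\|\mu'-\mu\|\le1$. Iterating along segments in $K$ gives

$$0<N(\mu')\le C^{1+\|\mu-\mu'\|}N(\mu),\qquad\mu,\mu'\in K.\tag{17}$$

A ball of radius $s$ can be covered by $C(1+s)^p$ sets of diameter at most $b$. Thus $M(S_s)$ grows at most exponentially, and every $m_v$ is finite. The same covering gives

$$\int_{S(\theta,s)}\frac{M(d\mu)}{N(\mu)}\le C(1+s)^p\qquad\text{for all }\theta.\tag{18}$$

Now suppose that $v^*>0$, so that the chain is recurrent at some $u$. Let $f$ be a member of a corresponding sequence. Put $F=P_{u/2}f\in L^2(M)$ and $e(\theta)={\rm Var}_{\theta,u}f(Z)$. By (8) and (9), $\|\nabla F(z)\|^2\le Ce(\theta)$ whenever $\|z-\theta\|\le b$. Averaging over $\theta$ gives

$$\|\nabla F(z)\|^2\le\frac C{N(z)}\int_{S(z,b)}e\,dM,\qquad z\in K.$$

Let $\Pi$ be the Euclidean projection onto $K$, and put $\tilde f=F\circ\Pi$. If $\mu\in K$ and $\|y\|=s$, the segment from $\mu$ to $\Pi(\mu+y)$ lies in $K\cap S(\mu,s)$. By (17),

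$$(\tilde f(\mu+y)-F(\mu))^2\le\frac{s^2C^{1+s}}{N(\mu)}\int_{S(\mu,s+b)}e\,dM.$$

Fix any $V>0$. Integrate first against $M(d\mu)$, using (18), and then against $\phi_V(y)\,dy$. The result is

$$\int E_{\mu,V}(\tilde f(Z)-F(\mu))^2M(d\mu)\le C_V\,\mathcal E_u(f).$$

Hence $\tilde f\in L^2(m_V)$ and $\mathcal E_V(\tilde f)\le C_V\mathcal E_u(f)$. Along the sequence, $\tilde f\to1$ pointwise. So the chain is recurrent at every $V$, and $v^*=\infty$ by Lemma 1. □

Theorem 5 of Brown, George and Xu (2008) states that every admissible procedure is a generalized Bayes rule. Together with Corollary 1, it shows that *a procedure with bounded KL risk is admissible if and only if it equals $\hat p_M$ a.e. for some $M$ with $m_{v_x}$ recurrent.* This includes all minimax procedures.

Theorem 2 also gives a sufficient condition that involves only the mass of large balls.

COROLLARY 2. *Suppose that $m_V$ is finite for some $V>v_x$ and that*

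$$\int^\infty\frac{r\,dr}{M(S_r)}=\infty.\tag{19}$$

*Then $\hat p_M$ is admissible for every $v_y$, and $\hat\mu_M^{v_x}$ is admissible. These hypotheses hold for every locally finite $M$ satisfying the growth condition*

$$\int_{\|\mu\|>1}\frac{M(d\mu)}{\|\mu\|^2\log^2(\|\mu\|\vee2)}<\infty.\tag{20}$$

PROOF. Take $v\in(v_x,V)$ and $\kappa>1$ with $(1-1/\kappa)^2/v>1/V$. If $\|\mu\|>\kappa r$, then $\Pr_{\mu,v}(Z\in S_r)\le C\phi_V(\mu)$. Hence

$$\int_{S_r}m_v\le M(S_{\kappa r})+Cm_V(0).$$

By (19), the numbers $b_j=4^j/\int_{S_{2^{j+1}}}m_v$ have infinite sum. Let $f_n$ be the radial function that equals $1$ on $S_1$ and falls linearly by $b_j/\sum_{i=0}^nb_i$ between radii $2^j$ and $2^{j+1}$, for $0\le j\le n$. The integral in (5) is at most $1/\sum_{i=0}^nb_i$, which tends to zero. Thus $v^*\ge v>v_x$, and Theorem 2 applies.

Condition (20) implies $\sum_jM(S_{2^j})/(4^jj^2)<\infty$. In particular, every $m_V$ is finite. Since $\sum1/j=\infty$, Cauchy–Schwarz gives $\sum_j4^j/M(S_{2^j})=\infty$, which is (19). □

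Theorem 2 of Brown, George and Xu (2008) assumes (20), a prior density and asymptotic flatness. The last two assumptions can therefore be dropped.

EXAMPLE 1 (Rough priors). Every prior with $M(S_r)=O(r^2\log r)$ yields an admissible predictive density. It may be discrete or singular, and its support may have arbitrarily large gaps.

EXAMPLE 2 (The boundary near the harmonic prior). Let $M$ be locally finite, with density comparable to $\|\mu\|^{2-p}(\log\|\mu\|)^b$ outside a ball. Corollary 2 gives admissibility for $b\le1$, although (20) fails at $b=1$. For $b>1$, we have $m_v(z)\ge c\|z\|^{2-p}(\log\|z\|)^b$ for large $z$. Cauchy–Schwarz along rays then rules out (5), so $v^*=0$. Thus $\hat p_M$ is admissible if and only if $b\le1$.

Several earlier treatments are close to the above. Srinivasan (1981) weakened Brown's side condition for quadratic loss. Eaton (1992, 2001) derived admissibility from recurrence of symmetric Markov chains, for certain bounded losses and for quadratic loss. The test behind (19) is the volume test of Karp, Varopoulos and Grigor'yan [see Grigor'yan (1999)]. Roshka (2026) applies such geometric tests to Brown's problem, assuming bounded drift for the admissibility conclusions.

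For KL loss, Takanashi and McAlinn (2023, 2026) relate admissibility of the uniform prior rule to recurrence in infinitely divisible location models. Their 2026 paper also states that, for symmetric priors, recurrence of the chain with kernel $\hat p_M$ implies admissibility. We do not use that statement, and Theorem 3 below shows that it does not hold for arbitrary priors. Finally, Li and Komaki (2026) improve on the Jeffreys predictive density in Gamma models by combining a Markov potential with conditional Jensen's inequality. The rule (16) uses the same mechanism for a general prior.

**3. The critical variance.** We now show that Theorem 2 cannot be extended to $v_x=v^*$. Section 3.1 constructs a family of priors, and Section 3.2 decides admissibility for each member.

We take $v_x=1$ and $p=1$. Other values of $v_x$ follow by scaling. For $p>1$, take the product with a point mass at zero in the remaining coordinates. This preserves recurrence or its failure, the regrets (11), and the risk differences used below.

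3.1. *Preliminary lemmas.* Fix $\tau\in(4/9,16/9)$, and put

$$\beta=\tfrac34\sqrt\tau\in(\tfrac12,1),\qquad\alpha=\beta-\beta^2/2\in(\tfrac38,\tfrac12).$$

Define

$$\lambda_1=10,\qquad\lambda_{k+1}=e^{0.3\lambda_k^2},\qquad z_0=0,\qquad z_k=\tfrac52\lambda_k.\tag{21}$$

The prior $M=M_\tau$ has mass $1$ at the origin. For each $k\ge1$, it also has a block of two atoms:

$$M(\{\lambda_k\})=A_k=e^{\lambda_k^2/2-z_{k-1}\lambda_k},\qquad M(\{\tfrac74\lambda_k\})=A_ke^{-\alpha\lambda_k^2}.\tag{22}$$

The marginal $m_1$ is very small just below $z_k$, which causes recurrence. Just above $z_k$, the posterior jumps to $\lambda_{k+1}$. This jump is expensive at the second atom of block $k$, so a Blyth sequence should stop at the first atom. Whether omitting the second atom is cheap depends on how informative $Y$ is.

Given $\xi_t=\xi$, the posterior probability $\pi_\theta$ of an atom $\theta$ is proportional to the weight $\omega_\theta=M(\{\theta\})e^{\theta\xi-t\theta^2/2}$. We have $\omega_0=1$. For $\theta$ in block $k$,

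$$\omega_\theta\le\exp\{\theta(\xi-z_{k-1})-(t-1)\theta^2/2\},\tag{23}$$

with equality at $\theta=\lambda_k$. Also,

$$\frac{\omega_{7\lambda_k/4}}{\omega_{\lambda_k}}=\exp\{\tfrac34\lambda_k[\xi-t(1+c_t)\lambda_k]\},\qquad c_t=\frac38+\frac{4\alpha}{3t}.\tag{24}$$

The following lemmas are proved in the Appendix.

LEMMA 5. *For $M=M_\tau$:*

(i) *$m_1$ is finite and recurrent;*

(ii) *$\sup_{t\ge1}E_\mu\delta_t(\xi_t)^2<\infty$ for every $\mu$;*

(iii) *if $\tau\ge1$ and $G_k$ is the restriction of $M$ to $[0,\lambda_k]$, then $\sup_{1\le t\le\tau}\Delta_{1/t}(G_k)\to0$.*

For a compact set $J\subset[1,16/9)$, define the regions

$$\begin{aligned}\mathcal U_k&=\{(t,\xi):t\in J,\ 1\le\xi-t(1+c_t)\lambda_k\le2\},\\ \mathcal V_k&=\{(t,\xi):1\le t\le1+1/\lambda_{k+1},\ 1\le\xi-z_k\le2\}.\end{aligned}\tag{25}$$

LEMMA 6. *For all large $k$, we have $\delta_t(\xi)\ge\frac74\lambda_k-1$ on $\mathcal U_k$ and $\delta_t(\xi)\ge\lambda_{k+1}-1$ on $\mathcal V_k$.*

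3.2. *The main theorems.* We begin with recurrent priors.

THEOREM 3. *Let $v_x=1$ and $M=M_\tau$. Then $m_1$ is recurrent, and $\hat\mu_M^1$ and $\hat p_M$ have finite risk at every $\mu$. Moreover:*

(i) *$\hat\mu^1_M$ is admissible if and only if $\tau\ge1$;*

(ii) *$\hat p_M$ is admissible if and only if $1+1/v_y\le\tau$.*

PROOF. Recurrence and finiteness of the risks follow from Lemmas 5 and 2. Since $T=1+1/v_y$, both "if" statements follow from Lemmas 5(iii) and 3.

We prove the converses together. For (i), assume $\tau<1$ and let $\nu$ be the unit mass at $t=1$. For (ii), assume $T>\tau$ and let $\nu$ be Lebesgue measure on $[1,T]$. We will construct a locally bounded $\gamma_t(\xi)$, with $0\le\gamma\le\delta$, such that

$$\frac12\int E_\mu[(\delta_t-\mu)^2-(\delta_t-\gamma_t-\mu)^2]\,\nu(dt)=\int E_\mu[\gamma_t(\delta_t-\mu-\gamma_t/2)]\,\nu(dt)>0\tag{26}$$

for every $\mu$. The integrals converge by Lemma 5(ii). In case (i), $\delta_1-\gamma_1$ then dominates $\hat\mu_M^1$. In case (ii), Lemma 2 with $a=\delta-\gamma$ supplies a procedure dominating $\hat p_M$.

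*The modification.* Choose a compact set $J\subset(\tau,16/9)\cap[1,\infty)$ with $\nu(J)>0$. With $y=\frac34\sqrt t$, we have $\sqrt t\,c_t=y/2+\alpha/y$. This convex function of $y$ equals $1$ at $y=\beta$ and is less than $1$ at $y=1$. Thus $\sqrt t\,c_t<1$ on $J$. Also $c_t<c_\tau=\tau^{-1/2}<3/2$ on $J$. Choose $\varepsilon\in(0,0.01)$ so that

$$\sqrt t\,(c_t+\varepsilon)\le1-2\varepsilon,\qquad c_t\le\tfrac32-2\varepsilon\qquad(t\in J).\tag{27}$$

Let $k_0$ be sufficiently large. For $k\ge k_0$, set $\gamma=1$ on $\mathcal U_k$ and $\gamma=\varepsilon\lambda_{k+1}$ on $\mathcal V_k$. Set $\gamma=0$ elsewhere. We have

$$\lambda_k\le\xi/t\le z_k-\varepsilon\lambda_k\ \text{ on }\mathcal U_k,\qquad z_k\le\xi/t\le z_k+2\ \text{ on }\mathcal V_k.$$

The regions are therefore disjoint, and we order them as $\mathcal U_{k_0},\mathcal V_{k_0},\mathcal U_{k_0+1},\ldots$.

By Lemma 6, $\gamma\le\delta$, and the integrand $\gamma(\delta-\mu-\gamma/2)$ has the following lower bounds:

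- On $\mathcal U_k$ it is at least $1$, provided $\mu\le u_k:=(\frac74-\varepsilon)\lambda_k$.
- On $\mathcal V_k$ it is at least $\varepsilon^2\lambda_{k+1}^2/4$, provided $\mu\le u_k':=(1-\varepsilon)\lambda_{k+1}$.
- For $\mu>0$ it is always at least $-\gamma\mu$.

The thresholds $u_k,u_k'$ increase in the same order as the regions. If $\mu\le u_{k_0}$, every region contributes positively to (26).

For larger $\mu$, consider the first region whose threshold is at least $\mu$, and call its contribution the *gain*. Later regions contribute positively. Suppose that the earlier regions lie in $\{\xi/t\le b\}$ and have $\gamma\le\lambda_k$. Since $\xi_t/t\sim N(\mu,1/t)$ and $t\ge1$, their total negative contribution, the *loss*, is at most

$$C\lambda_k\,\mu\exp\{-(\mu-b)_+^2/2\}.\tag{28}$$

It remains to show that the gain exceeds the loss, uniformly in $\mu$, once $k$ is large.

*Case 1: $u_k<\mu\le u_k'$.* The gain comes from $\mathcal V_k$, and (28) holds with $b=z_k-\varepsilon\lambda_k$. On $\mathcal V_k$ we have $|\xi-t\mu|\le|z_k-\mu|+2$. The time interval of $\mathcal V_k$ has $\nu$-measure at least $1/\lambda_{k+1}$. Hence the gain is at least

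$$c\lambda_{k+1}\exp\{-(|z_k-\mu|+2)^2/2\}.$$

If $\mu\le z_k$, then $z_k-\mu\le0.76\lambda_k$. The gain is then at least $\exp\{(0.3-0.2888)\lambda_k^2-O(\lambda_k)\}$, while the loss is $O(\lambda_k^2)$.

If $\mu>z_k$, we use $\mu\le\lambda_{k+1}$ to see that the ratio of the gain to (28) is at least

$$\frac c{\lambda_k}\exp\Big\{\frac{(\mu-z_k+\varepsilon\lambda_k)^2-(\mu-z_k+2)^2}2\Big\}\ge\frac c{\lambda_k}e^{(\varepsilon\lambda_k-2)^2/2}\to\infty.$$

*Case 2: $u_{k-1}'<\mu\le u_k$, with $k>k_0$.* The gain comes from $\mathcal U_k$, and (28) holds with $b=z_{k-1}+2=o(\lambda_k)$. So the loss is at most

$$\exp\{-(1-\varepsilon)^2\lambda_k^2/2+o(\lambda_k^2)\}.$$

Here $-\varepsilon<\mu/\lambda_k-1<3/4$ and $c_t>3/8$. Therefore $|\xi/t-\mu|\le(c_t+\varepsilon)\lambda_k+2$ on $\mathcal U_k$. By (27), the gain is at least

$$\exp\{-(1-2\varepsilon)^2\lambda_k^2/2-O(\lambda_k)\},$$

which exceeds the loss for large $k$. This proves (26). □

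For $\tau=3/2$, the rule $\hat p_M$ is admissible exactly when $v_y\ge2$. For $\tau=1$, the posterior mean is admissible, but $\hat p_M$ is inadmissible for every $v_y$. For $\tau<1$, the posterior mean is inadmissible despite recurrence, so Brown's boundedness assumption cannot be weakened to finiteness of the risk.

The remaining implications in (4) also fail.

THEOREM 4. *There is a prior for which $m_1$ is finite and not recurrent, so that $\hat\mu_M^1$ is inadmissible, while $\hat p_M$ is admissible for $v_x=1$ and every $v_y$.*

PROOF. Put $L_j=2^j$ for $j\ge1$, and give mass $\sqrt{2\pi}\,e^{L_j^2/2}$ to the point $3L_j$. Then

$$m_1=\sum_jh_j<\infty,\qquad h_j(x)=\exp\{(x-2L_j)(4L_j-x)/2\}.$$

The intervals $[2L_j,4L_j]$ cover $[4,\infty)$, and the integral of $1/h_j$ over the $j$th interval is at most $4/L_j$. So $\int_1^\infty dx/m_1<\infty$. Every $f$ allowed in (5) satisfies $1\le\int (f')^2m_1\cdot\int_1^\infty dx/m_1$. Hence $m_1$ is not recurrent.

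Let $G_k$ consist of the first $k$ atoms, and put $g=\sum_{j\le k}h_j$. Since $G_k\le M$, we have $\hat p_M\ge(g/m_1)\hat p_{G_k}$. For any function $0<\kappa\le1$, the inequality $\log s\le s-1$ then gives

$$D(G_k)\le\int g\log\frac{m_1}g\le\int g\log\frac1\kappa+\sum_{j>k}\int\kappa h_j.$$

Take $\kappa(x)=\exp\{-x(x-4L_k)_+\}$. For $j>k$, we have $h_j(x)\le e^{L_j(x-2L_j)}$ and $2L_j\ge4L_k$. These imply $\kappa(x)h_j(x)\le e^{-L_j|x-2L_j|}$. For $j\le k$ and $s\ge0$, we have $h_j(4L_k+s)\le e^{-L_ks}$. Therefore

$$D(G_k)\le k\int_0^\infty s(4L_k+s)e^{-L_ks}\,ds+\sum_{j>k}\frac2{L_j}\le\frac{6k+2}{2^k}\to0,$$

and Lemma 3 applies. □

By Theorem 2, all the priors in Theorems 3 and 4 have $v^*=1$. The only case left undecided by our general results is $v_x=v^*$ with unbounded risk and a recurrent chain. There, Theorem 1(ii) excludes improvements with bounded ratio when the risk is finite. We do not give an explicit criterion for unrestricted admissibility in that case. Theorem 3 shows that any such criterion must involve $v_y$.

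## APPENDIX

This appendix contains the proofs of Lemmas 1, 2, 3, 5 and 6.

PROOF OF LEMMA 1. Let $f_n$ satisfy (5). The Gaussian Poincaré inequality gives $\mathcal E_v(f_n)\le v\int\|\nabla f_n\|^2m_v\to0$. The marginal $m_v$ is bounded below on each ball, and $f_n=1$ on $S_1$. So the Poincaré inequality on balls gives $f_n\to1$ in $L^2_{\rm loc}$, and hence a.e. along a subsequence.

Conversely, let $f_n$ witness recurrence of the chain at $v$, and put $F_n=P_{v-u}f_n$. Conditioning on an intermediate observation of variance $u$ and using (8), we get

$$\mathcal E_v(f_n)\ge\int{\rm Var}_{z,v-u}f_n(Z)\,m_u(z)\,dz\ge(v-u)\int\|\nabla F_n\|^2m_u.$$

Also $\int F_n^2m_u\le\int f_n^2m_v<\infty$, and $F_n\to1$ uniformly on $S_1$. Let $\chi(z)=\min\{1,(2-\|z\|)_+\}$. If $r_n\to\infty$ fast enough, the functions $\min(1,2F_n)\chi(\cdot/r_n)$ satisfy (5) for $m_u$. □

PROOF OF LEMMA 2. Realize the observations as $X=\xi_{t_0}/t_0$ and $Y=v_y(\xi_T-\xi_{t_0})$. Define

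$$\mathcal L=\exp\Big\{\int_{t_0}^Ta_t(\xi_t)\cdot d\xi_t-\frac12\int_{t_0}^T\|a_t(\xi_t)\|^2dt\Big\}.$$

Under $\mu=0$, this is the terminal value of a positive local martingale, so $E_0[\mathcal L|X]\le1$. Thus

$$q_0(y|x)=p(y|0)\,E_0[\mathcal L|X=x,Y=y]$$

is a positive subprobability density for a.e. $x$. Let $\hat q$ be its normalization, so that $\hat q\ge q_0$.

The likelihood ratio of the path under $\mu$ is a function of $\xi_T$. Hence $E_0[\mathcal L|X,Y]=E_\mu[\mathcal L|X,Y]$. If $\rho(\mu,a)<\infty$, the integral $\int a\cdot dB$ has mean zero, and Jensen's inequality gives

$$R_{\rm KL}(\mu,\hat q)\le\frac{\|\mu\|^2}{2v_y}-E_\mu\log\mathcal L=\rho(\mu,a).$$

For $a=\delta$, put $\Psi(\xi,t)=\int e^{\theta\cdot\xi-t\|\theta\|^2/2}M(d\theta)$. Then $\partial_t\Psi+\frac12\nabla^2\Psi=0$ and $\nabla\log\Psi=\delta$. Itô's formula gives $\mathcal L=\Psi(\xi_T,T)/\Psi(\xi_{t_0},t_0)$. This is a function of $(X,Y)$, and $q_0=\hat p_M$. So equality holds above. □

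PROOF OF LEMMA 3. Let $G$ be a finite prior. Comparison with the estimator $Z$ shows that the integrated quadratic risk of $\hat\mu_G^v$ is at most $pv\,G(R^p)$. By Lemma 2, the integrated KL risk of $\hat p_G$ is also finite.

Conditioning on the observation gives the usual decompositions. The integrated quadratic risk of any estimator $\tilde\mu$ exceeds that of $\hat\mu_G^v$ by $\int\|\tilde\mu-\hat\mu_G^v\|^2g_v$. The integrated KL risk of any $\hat q$ exceeds that of $\hat p_G$ by $\int{\rm KL}(\hat p_G,\hat q)g_{v_x}$. Combining these facts with Lemma 2 and substituting $v=1/t$ proves (12).

Let $g_n$ be the marginal of $G_n$ at $v_x$. By dominated convergence, $g_n\to m_{v_x}>0$ pointwise. Suppose that $\hat q$ has risk no larger than that of $\hat p_M$ everywhere. Then $\int{\rm KL}(\hat p_{G_n},\hat q)g_n\le D(G_n)$. Pinsker's inequality and the triangle inequality give

$$\int\|\hat q(\cdot|x)-\hat p_M(\cdot|x)\|_1^2\,g_n(x)\,dx\le8D(G_n).$$

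If $D(G_n)\to0$, Fatou's lemma yields $\hat q=\hat p_M$ a.e.

Similarly, an estimator $\tilde\mu$ with risk no larger than that of $\hat\mu_M^{v_x}$ satisfies $\int\|\tilde\mu-\hat\mu_M^{v_x}\|^2g_n\le4\Delta_{v_x}(G_n)$, and the same argument applies. □

PROOF OF LEMMA 5. (i) We have $m_1(x)=\phi_1(x)\sum_\theta\omega_\theta$, with the weights evaluated at $(t,\xi)=(1,x)$. This is finite by (23).

Consider $x\in[z_k-2,z_k-1]$. By (23), the blocks after block $k$ contribute $o(1)$ to $m_1(x)$. The atoms in $[0,\lambda_k]$ have total mass at most $2ke^{\lambda_k^2/2}$ and lie at distance at least $\frac32\lambda_k-2$ from $x$. The atom $\frac74\lambda_k$ has mass at most $e^{\lambda_k^2/8}$ and lies at distance at least $\frac34\lambda_k-2$. Since $\frac12<\frac98$ and $\frac18<\frac9{32}$, it follows that $m_1\to0$ uniformly on these intervals.

Also $m_1(x)\to0$ as $x\to-\infty$. Functions that fall linearly from $1$ to $0$ on $[z_k-2,z_k-1]$ and on its reflection therefore satisfy (5).

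(ii) Let $|\mu|\le\lambda_k$, $j\ge k$ and $t\ge1$. Let $\theta$ belong to block $j+1$, and put $\kappa=z_j-\mu$. Then $\frac32\lambda_j\le\kappa\le\theta$ and $2\mu+\kappa\le\theta$. Because $\omega_0=1$, we have $\pi_\theta\le\min(1,\omega_\theta)\le\omega_\theta^{\kappa/\theta}$. By (23),

$$E_\mu\pi_\theta\le\exp\{-\kappa^2/2+(t-1)\kappa(2\mu+\kappa-\theta)/2\}\le e^{-9\lambda_j^2/8}.$$

Since $\theta^2\le4e^{0.6\lambda_j^2}$, summation gives

$$E_\mu\sum_{\theta\ge\lambda_{k+1}}\theta^2\pi_\theta\le Ce^{-0.525\lambda_k^2}.\tag{29}$$

Now (ii) follows from $\delta_t^2\le\sum_\theta\theta^2\pi_\theta$.

(iii) Write $\lambda=\lambda_k$, $\theta_k=\frac74\lambda$ and $v=1/t$. Removing the atoms above $\lambda$ lowers the posterior mean by an amount between $0$ and $\sum_{\theta>\lambda}\theta\pi_\theta$. The total mass of $G_k$ is at most $2ke^{\lambda^2/2}$. Hence (29) gives

$$\Delta_v(G_k)\le7\lambda^2\int\pi_{\theta_k}^2g_v\,dz+Cke^{-0.025\lambda^2},$$

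where $g_v$ is the marginal of $G_k$ and $z=\xi/t$.

Put $r=1/\beta\in(1,2)$ and $\sigma(z)=M(\{\theta_k\})\phi_v(z-\theta_k)/g_v(z)$. Then $\pi_{\theta_k}^2\le\min(1,\sigma)^2\le\sigma^r$. Using $g_v(z)\ge A_k\phi_v(z-\lambda)$, we obtain

$$\begin{aligned}\int\pi_{\theta_k}^2g_v&\le A_ke^{-r\alpha\lambda^2}\int\phi_v(z-\theta_k)^r\phi_v(z-\lambda)^{1-r}dz\\&=A_k\exp\Big\{\Big[-r\alpha+\frac{9t}{32}r(r-1)\Big]\lambda^2\Big\}.\end{aligned}$$

For $t\le\tau$, we have $9t/16\le\beta^2$. The expression in square brackets is then at most $-(1-\beta/2)+(1-\beta)/2=-1/2$. So the integral is at most $e^{-z_{k-1}\lambda_k}$, which proves (iii). □

PROOF OF LEMMA 6. On $\mathcal U_k$ we have $t\lambda_k\le\xi=O(\lambda_k)$. By (23), the atoms below $\lambda_k$ have total weight at most $2ke^{2\lambda_{k-1}\xi}=e^{o(\lambda_k^2)}$, whereas $\log\omega_{\lambda_k}\ge\lambda_k^2-z_{k-1}\lambda_k$. By (24), $\omega_{7\lambda_k/4}\ge e^{3\lambda_k/4}\omega_{\lambda_k}$. For large $k$, the posterior probability of the atoms below $\frac74\lambda_k$ is therefore at most $2e^{-3\lambda_k/4}$. All atoms are nonnegative, so the first bound follows.

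On $\mathcal V_k$ we have $\log\omega_{\lambda_{k+1}}\ge\lambda_{k+1}/2$. The atoms below $\lambda_{k+1}$ have total weight at most $(2k+1)e^{2\lambda_k(z_k+2)}=e^{o(\lambda_{k+1})}$. Their posterior probability is at most $e^{-\lambda_{k+1}/4}$ for large $k$, and the second bound follows. □
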